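# APPROXIMATION AND NONLOCAL RENORMALIZATION FOR THE STOCHASTIC WAVE EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear stochastic wave equation in space dimension at most three, when its noise, white in time and with spatial spectral measure $\mu$, is mollified in space and time. The Itô solution can be recovered with finitely many local counterterms if and only if $\mu(|k|\le\lambda)=o(\lambda^{3/2})$. For the covariance $|x|^{-\beta}$ this means $\beta<3/2$, although the Itô equation is well posed for $\beta<2$. At the threshold, the approximations converge to a new equation, whose drift integrates the past of the solution along light rays. A nonlocal counterterm restores convergence under Dalang's condition alone. In dimension two, convergence up to the threshold also holds in Hölder norm.

## 1. Introduction and Preliminaries

This paper determines when the Wong–Zakai principle holds for the stochastic wave equation

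$$\Box u=\sigma(u)\dot F+b(u),\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=v_0,\tag{1.1}$$

where $\Box=\partial_t^2-\Delta$, $z=(t,x)\in[0,T]\times\mathbb R^d$ and $d\in\{1,2,3\}$. The noise $F$ is a centered Gaussian field on $\mathbb R\times\mathbb R^d$, with filtration $(\mathcal F_t)$ and covariance

$$E\,F(\varphi)^2=\int\|\varphi(t)\|_H^2\,dt,\qquad \|\psi\|_H^2=\iint\psi(x)\psi(x-y)\,dx\,f(dy)=\int|\hat\psi(k)|^2\mu(dk).\tag{1.2}$$

The following hypotheses are in force throughout.

(H1) $f$ and $\mu$ are nonzero, nonnegative, symmetric tempered measures, and $\int(1+|k|^2)^{-1}\mu(dk)<\infty$ (Dalang's condition).

(H2) $u_0\in\mathcal C_b^2$ and $v_0\in\mathcal C_b^1$.

(H3) $\sigma\in\mathcal C_b^3$ and $b\in\mathcal C_b^1$.

Here $\mathcal C^n_b$ denotes the functions that are bounded and continuous together with their first $n$ derivatives.

Let $S(dz)=S(t,dx)\,dt$ be the fundamental solution. The measure $S(t)$ is nonnegative, has mass $t^+$, is carried by $\{|x|\le t\}$, and satisfies $\hat S(t,k)=\sin(t^+|k|)/|k|$. An equation $\Box u=g$ means $u=X^0+S*g$, where $X^0$ is the free wave with data $(u_0,v_0)$. By (H2), $X^0$ is bounded and Lipschitz. In space-time convolutions, functions on $[0,T]\times\mathbb R^d$ are extended by zero. Equation (1.1) has a unique Itô solution, which is continuous in $L^2(\Omega)$; see Dalang (1999) and Dalang and Quer-Sardanyons (2011).

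Fix a smooth probability density $\rho$ supported in the unit ball of $\mathbb R^{1+d}$. Set $\rho_\varepsilon=\varepsilon^{-1-d}\rho(\cdot/\varepsilon)$ and $\xi_\varepsilon(z)=F(\rho_\varepsilon(z-\cdot))$. Given a deterministic counterterm $g_\varepsilon$, consider

$$\Box u_\varepsilon=\sigma(u_\varepsilon)\xi_\varepsilon+b(u_\varepsilon)-g_\varepsilon(z,u_\varepsilon).\tag{1.3}$$

This equation is solved path by path by Picard iteration. The natural Itô–Stratonovich counterterm is $g_\varepsilon=c_\varepsilon\sigma\sigma'$, where

$$C_\varepsilon(z)=E\,\xi_\varepsilon(z)\xi_\varepsilon(0),\qquad K_\varepsilon(dh)=C_\varepsilon(h)S(dh),\qquad c_\varepsilon=K_\varepsilon(\mathbb R^{1+d}).\tag{1.4}$$

The measure $K_\varepsilon$ is nonnegative and carried by $\{h=(h_0,h'):|h'|\le h_0\le2\varepsilon\}$.

To describe the results, take $d\ge2$ and $f(dx)=|x|^{-\beta}dx$ with $0<\beta<2$. Then $c_\varepsilon=c_1\varepsilon^{1-\beta}$, and there are three regimes.

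- If $\beta<3/2$, the counterterm $c_\varepsilon\sigma\sigma'$ gives convergence to the Itô solution.
- If $\beta=3/2$, the same approximations converge to the solution of
$$\Box u=\sigma(u)\dot F+b(u)-(\sigma'\sigma'')(u)\int_{\mathbb S^{d-1}}e(z,\omega)\,\kappa(d\omega),\qquad(\partial_t-\omega\cdot\nabla_x)e=\sigma^2(u),\quad e|_{t=0}=0,$$
where $\kappa\neq0$ is an explicit measure.
- If $\beta\ge3/2$ and $\sigma$ is not constant, no counterterm $\sum_{i\le n}c_{i,\varepsilon}g_i(t,x,u)$ recovers the Itô solution for all initial data, whatever the constants $c_{i,\varepsilon}$.

The reason for the threshold is the following. After $c_\varepsilon\sigma\sigma'$ is subtracted, there remains a drift equal to $c_\varepsilon$ times a mean square increment of $u_\varepsilon$ at scale $\varepsilon$. Its size is $\varepsilon^{1-\beta}\varepsilon^{2-\beta}$. The increments come from short waves emitted at all earlier times, so this drift is not a function of $u(t,x)$.

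Millet and Sanz-Solé (2000) approximated (1.1) for $d=2$ in order to describe the support of its law. Delgado-Vences and Sanz-Solé (2014, 2016) treated $d=3$. These works require only Lipschitz coefficients. Their smoothing is delayed in time and keeps $n$ spatial modes on a time mesh $2^{-n}$, and no divergence occurs.

For the heat equation with space-time white noise, mollification at matching scales was settled by Hairer and Pardoux (2015), with three local counterterms. Finitely many local counterterms suffice for general subcritical parabolic equations (Bruned, Chandra, Chevyrev and Hairer, 2021). For waves, Gubinelli, Koch and Oh (2018) used time-dependent counterterms with additive noise. Chen, Deya, Song and Tindel (2022) and Chapouto, Li and Oh (2026) built pathwise theories for a linear noise coefficient, in which case $\sigma'\sigma''=0$.

Several ideas used below have earlier sources. Freezing the solution shortly before the current time comes from Bally, Millet and Sanz-Solé (1995) and Millet and Sanz-Solé (2000). Our $L^2$ estimates are in the spirit of Peszat and Zabczyk (2000). Corrections proportional to a quadratic variation were found by Hairer and Maas (2012) for Burgers-type equations, where they are local. Huang and Khoshnevisan (2016) showed, for $d=1$ and white noise, that the quadratic variation of (1.1) is an integral along characteristics. Transport of wave energy along rays is classical; see Ryzhik, Papanicolaou and Keller (1996).

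Let us fix the notation. Put $m(\lambda)=\mu(|k|\le\lambda)$ and

$$\theta=\varepsilon^2m(1/\varepsilon)+\varepsilon,\qquad\Lambda=\theta/\varepsilon,\qquad\eta=(\varepsilon\theta)^{1/2},\qquad a=\Lambda\theta.\tag{1.5}$$

By (H1), $\varepsilon\le\eta\le\theta\to0$. Also $\Lambda\ge1$, $\varepsilon^2\Lambda=\eta^2$ and $\Lambda\eta^2=\theta^2$. The number $a$ stays bounded exactly when $m(\lambda)=O(\lambda^{3/2})$, and tends to zero exactly when $m(\lambda)=o(\lambda^{3/2})$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For a random field, $Y=O(\lambda)$ means $\sup_z\|Y(z)\|_p\le C_p\lambda$ for every $p<\infty$. A hat denotes the Fourier transform in space, and $\mathfrak F$ the one in space-time. The function $w(k)=(\int|\hat\rho(\tau,k)|\,d\tau)^2$ is at most $1$ and decreases rapidly. Lemmas 4.1 and 4.2 give

$$\xi_\varepsilon=O(\Lambda/\eta),\qquad c_\varepsilon\le C\Lambda,\qquad\varepsilon^2\int w(\varepsilon k)\,\mu(dk)\le C\theta.\tag{1.6}$$

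We work in a cone $\Gamma=\{0\le t\le T,\ |x|\le R-t\}$, with $R>T$ arbitrary. On $\Gamma$ we have $S*g=S*(1_\Gamma g)$. With $|g|_{p,t}^p=E\int_{|x|\le R-t}|g(t,x)|^pdx$,

$$|S*g|_{p,t}\le T\int_0^t|g|_{p,s}\,ds.\tag{1.7}$$

Set $\nabla_hg(z)=g(z-h)-g(z)$. Then

$$|\widehat{\nabla_hS}(t,k)|\le2\big(|h|\wedge|k|^{-1}\big),\qquad\|\nabla_hS*g(t)\|_{L^2(\mathbb R^d)}\le2|h|\int\|g(s)\|_{L^2(\mathbb R^d)}\,ds.\tag{1.8}$$

A field $Z$ is called *delayed* if $Z(t,\cdot)$ is $\mathcal F_{t-\varepsilon}$-measurable for every $t$.

Section 2 contains the main theorems and their proofs. Section 3 treats Hölder norms when $d=2$. The deterministic estimates are collected in the Appendix. Constants $c,C$ may change from line to line and never depend on $\varepsilon$.

## 2. Approximation in mean and the threshold for local renormalization

We say that $u_\varepsilon\to u$ *in mean* if $\sup_{t\le T}|u_\varepsilon-u|_{1,t}\to0$ for every $R$. The main result is the following.

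**Theorem 2.1.** *Assume (H1) and (H3), and let $\sigma$ be nonconstant. The following are equivalent.*

*(a) $m(\lambda)=o(\lambda^{3/2})$ as $\lambda\to\infty$.*

*(b) For all data satisfying (H2), the solution of (1.3) with $g_\varepsilon=c_\varepsilon\sigma\sigma'$ converges in mean to the Itô solution of (1.1).*

*(c) There are a finite-dimensional space $\mathcal V\subset\mathcal C_b^1([0,T]\times\mathbb R^d\times\mathbb R)$ and $g_\varepsilon\in\mathcal V$ such that, for all constant data $(u_0,v_0)$, the solution of (1.3) converges in law in $L^1_{\rm loc}([0,T]\times\mathbb R^d)$ to the Itô solution.*

Statement (c) concerns counterterms that are functions of $(t,x,u)$. We make no claim about counterterms containing derivatives of $u$.

To describe the limit at the threshold, define a nonnegative measure $\kappa_\varepsilon$ on $\mathbb S^{d-1}$ by

$$\int\varphi\,d\kappa_\varepsilon=\frac12\int_{k\ne0}\varphi\Big(\frac k{|k|}\Big)\,|\mathfrak F\rho(\varepsilon|k|,\varepsilon k)|^2\int\frac{1-\cos(|k|h_0+k\cdot h')}{|k|^2}\,K_\varepsilon(dh)\,\mu(dk).\tag{2.1}$$

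By (1.6), its mass satisfies $|\kappa_\varepsilon|\le Ca$. For a finite measure $\kappa$ on the sphere, set

$$Q_\kappa[g](t,x)=\int\!\!\int_0^tg(s,x+(t-s)\omega)\,ds\,\kappa(d\omega),\qquad\mathcal N_\kappa[u]=(\sigma'\sigma'')(u)\,Q_\kappa[\sigma^2(u)].$$

The map $\mathcal N_\kappa$ is bounded, and Lipschitz for the norms $\sup_{s\le t,\,x}\|u(s,x)\|_2$. The Picard scheme used for (1.1) therefore gives a unique Itô solution $u^\kappa$ of

$$\Box u=\sigma(u)\dot F+b(u)-\mathcal N_\kappa[u].\tag{2.2}$$

**Theorem 2.2.** *Assume (H1) to (H3) and $m(\lambda)=O(\lambda^{3/2})$. Along any sequence $\varepsilon\to0$ for which $\kappa_\varepsilon\to\kappa$ weakly, the solution of (1.3) with $g_\varepsilon=c_\varepsilon\sigma\sigma'$ converges in mean to $u^\kappa$.*

For $f=|x|^{-\beta}$, scaling gives $m(\lambda)=c\lambda^\beta$ and $\kappa_\varepsilon=\varepsilon^{3-2\beta}\kappa_1$, with $\kappa_1\ne0$. At $\beta=3/2$ the whole family thus converges to $u^{\kappa_1}$. If $d=1$, condition (a) always holds, by Lemma 4.1.

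The next result shows that locality is the only obstruction.

**Theorem 2.3.** *Under (H1) to (H3), the solution of*

$$\Box u_\varepsilon=\sigma(u_\varepsilon)\xi_\varepsilon+b(u_\varepsilon)-\sigma'(u_\varepsilon)\,K_\varepsilon*\sigma(u_\varepsilon)\tag{2.3}$$

*converges in mean to the Itô solution of (1.1).*

Theorems 2.1 and 2.2 follow from an expansion for the more general equation

$$\Box u_\varepsilon=\sigma(u_\varepsilon)\xi_\varepsilon-c_\varepsilon(\sigma\sigma')(u_\varepsilon)+b_\varepsilon(z,u_\varepsilon),\qquad A:=\|b_\varepsilon\|_{\mathcal C_b^1}.\tag{2.4}$$

From now on $\varepsilon$ runs through a sequence tending to zero. Let $\Gamma_t$ be the part of $\Gamma$ up to time $t$, and put

$$\varpi_{\varepsilon,\delta}(t)=\delta+\sup_{|h|\le\delta}E\int_{\Gamma_t\cap(\Gamma_t+h)}\big(|\nabla_hu_\varepsilon|^2\wedge1\big)\,dz.$$

We shall use the equicontinuity property

$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\varpi_{\varepsilon,\delta}(T)=0.\tag{2.5}$$

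**Proposition 2.4.** *Let $u_\varepsilon$ solve (2.4).*

*(i) We have $u_\varepsilon-S*b_\varepsilon(\cdot,u_\varepsilon)=O(\Lambda+\eta A)$.*

*(ii) If $a+A$ is bounded, then (2.5) holds.*

*(iii) If $A\le C\Lambda$ and (2.5) holds, then on $\Gamma$*

$$u_\varepsilon=X^0+S*(Z_\varepsilon\xi_\varepsilon)+S*\big(b_\varepsilon(\cdot,u_\varepsilon)-\mathcal N_{\kappa_\varepsilon}[u_\varepsilon]\big)+e_\varepsilon.\tag{2.6}$$

*Here $Z_\varepsilon$ is delayed, $|Z_\varepsilon|\le\|\sigma\|_\infty$, $Z_\varepsilon-\sigma(u_\varepsilon)=O(\eta)$, and $\sup_t|e_\varepsilon|_{1,t}=o(1+a+A)$.*

**Proposition 2.5.** *Suppose that fields $u_\varepsilon$ satisfy (2.6), with $Z_\varepsilon$ as above and with $\kappa_\varepsilon$ replaced by any finite measures converging weakly to $\kappa$. Assume that $b_\varepsilon\to b_0$ in $\mathcal C_b^1$ and $\sup_t|e_\varepsilon|_{1,t}\to0$. Then $\sup_t|u_\varepsilon-u|_{1,t}\to0$, where $u$ solves (2.2) with $b_0(z,u)$ in place of $b(u)$.*

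Let us first derive the two theorems from these propositions.

*Proof of Theorem 2.2.* Take $b_\varepsilon=b$. Then $a+A$ is bounded, so Proposition 2.4(ii), Proposition 2.4(iii) and Proposition 2.5 apply in turn. □

*Proof of Theorem 2.1.* Under (a) we have $\kappa_\varepsilon\to0$, so Theorem 2.2 gives (b). Clearly (b) implies (c).

Assume now that (c) holds and (a) fails. Choose a sequence along which $\varepsilon^3m(1/\varepsilon)^2\ge c$. By Lemma 4.2, $ca\le|\kappa_\varepsilon|\le Ca$ for small $\varepsilon$. Put

$$\tilde g_\varepsilon=c_\varepsilon\sigma\sigma'-g_\varepsilon,\qquad b_\varepsilon=b+\tilde g_\varepsilon,\qquad L_\varepsilon=\max\big(a,\|\tilde g_\varepsilon\|_{\mathcal C_b^1}\big).$$

Then (1.3) is (2.4), and $\tilde g_\varepsilon$ lies in a fixed finite-dimensional space. Passing to a subsequence, we may suppose that

$$\tilde g_\varepsilon/L_\varepsilon\to g,\qquad\kappa_\varepsilon/L_\varepsilon\to\kappa,\qquad(g,\kappa)\ne(0,0),\qquad L_\varepsilon\to L\in(0,\infty],$$

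and that $L_\varepsilon/\Lambda$ is either bounded or tends to infinity. None of these objects depends on the data. For the Itô solution $u$ with any constant data, set $B=g(\cdot,u)-\mathcal N_\kappa[u]$.

*Step 1. For every $z$, $E\,B(z)=0$. If $L=\infty$, then $B(z)=0$ a.s.*

Let $L<\infty$. By the two propositions, $u_\varepsilon$ converges to the solution of (2.2) with drift $b+Lg$ and measure $L\kappa$. By (c), this solution has the law of $u$. Taking expectations in the two mild equations gives $S*E\,B=0$.

Let $L=\infty$. The laws of $u_\varepsilon$ are tight in $L^1(\Gamma)$. Hence (2.5) holds, and $u_\varepsilon/L_\varepsilon\to0$ in probability. If $L_\varepsilon/\Lambda$ is bounded, divide (2.6) by $L_\varepsilon$; the stochastic convolution is $O(1)$ by (2.9) below. Otherwise use Proposition 2.4(i), noting that $|\kappa_\varepsilon|/L_\varepsilon\to0$. In both cases

$$S*\big(\tilde g_\varepsilon(\cdot,u_\varepsilon)/L_\varepsilon-\mathcal N_{\kappa_\varepsilon/L_\varepsilon}[u_\varepsilon]\big)\longrightarrow0$$

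in probability in $L^1(\Gamma)$. The map $(g,\kappa,u)\mapsto S*(g(\cdot,u)-\mathcal N_\kappa[u])$ is jointly continuous into $L^1(\Gamma)$, so $S*B=0$ a.s.

Applying $\Box$ gives the claim for almost every $z$. Continuity in $L^2(\Omega)$ gives it for every $z$.

*Step 2. The case $\kappa=0$ is impossible.*

In this case $L=\infty$ and $g\ne0$. Let $u^y$ have data $(y,0)$, and fix $z$. The usual moment estimates give

$$\|u^y(z)-u^{y'}(z)\|_2\le C|y-y'|,\qquad\|u^y(z)-y\|_2\le C.$$

By Kolmogorov's criterion and the Borel–Cantelli lemma, $y\mapsto u^y(z)$ has a continuous version which is a.s. onto $\mathbb R$. By Step 1, a.s. $g(z,u^y(z))=0$ for all rational $y$, hence for all $y$. Thus $g=0$, a contradiction.

*Step 3. The case $\kappa\neq0$ is impossible.*

Fix $y,y'\in\mathbb R$. For small $t$, let $u$ have data $(y',(y-y')/t)$. Since $\sigma$ and $b$ are bounded,

$$\sup_{s\le t,\,x}\big\|u(s,x)-y'-(y-y')s/t\big\|_2\le Ct^{1/2}.$$

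By Step 1, as $t\to0$,

$$\frac1tE\,g(t,0,u(t,0))=\frac1tE\,\mathcal N_\kappa[u](t,0)\longrightarrow|\kappa|\,(\sigma'\sigma'')(y)\int_0^1\sigma^2\big(y'+s(y-y')\big)\,ds.$$

Finiteness of the limit forces $g(0,0,\cdot)=0$. The left-hand side then tends to $\partial_tg(0,0,y)$, which does not depend on $y'$.

Since $\sigma$ is bounded and nonconstant, there is $y$ with $(\sigma'\sigma'')(y)\ne0$. The mean of $\sigma^2$ between $y'$ and this $y$ is therefore independent of $y'$. Hence $\sigma^2$ is constant, a contradiction. □

The rest of the section proves the two propositions and Theorem 2.3. We drop the index $\varepsilon$ from $\xi$ and $K$, and begin with integrals of delayed fields.

Let $Z$ be bounded and delayed. Let $\nu=\nu_s(dy)\,ds$ be a deterministic, compactly supported signed measure with $\sup_s|\nu_s|(\mathbb R^d)<\infty$. By the stochastic Fubini theorem, $\int Z\xi\,d\nu$ is the Itô integral with respect to $F$ of the adapted field

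$$\psi(r,y)=\int\rho_\varepsilon(s-r,y'-y)\,Z(s,y')\,\nu_s(dy')\,ds.\tag{2.7}$$

Put $\alpha(s,k)=\int e^{ik\cdot y}Z(s,y)\,\nu_s(dy)$. The total quadratic variation of this integral is

$$\iint\Big|\int\hat\rho(\tau,\varepsilon k)\,\alpha(r+\varepsilon\tau,k)\,d\tau\Big|^2dr\,\mu(dk)\le\iint w(\varepsilon k)\,|\alpha(s,k)|^2ds\,\mu(dk),\tag{2.8}$$

where we used Young's inequality. Since $f\ge0$, Burkholder's inequality gives

$$\Big\|\int Z\xi\,d\nu\Big\|_p\le C_p\sup|Z|\;[\nu],\qquad[\nu]^2:=\int\big\||\nu_s|\big\|_H^2\,ds.\tag{2.9}$$

By (H1), $[S(z-\cdot)1_{\{s\ge0\}}]\le C$.

Let $\mathcal D=[0,T]\times\{|x|\le R+1\}$. For $Z$ vanishing off $\mathcal D$, set $M[Z]=S*(Z\xi)$, and let $M_0[Z]=S*(Z\dot F)$ be the Itô convolution. Denote by $V_h[Z](z)$ the left-hand side of (2.8) for $\nu=(\nabla_hS)(z-\cdot)$. This is the quadratic variation of $\nabla_hM[Z](z)$. As a function of $Z$, it is a deterministic nonnegative quadratic form. Finally let

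$$j(\delta)=\int(\delta^{-2}+|k|^2)^{-1}\mu(dk),$$

which tends to $0$ with $\delta$.

**Lemma 2.6.** *Let $Z$ be delayed, bounded by a fixed constant and zero off $\mathcal D$, and let $t\le T$. Then*

$$E\|M[Z](t)\|_{L^2}^2\le C\int_0^tE\|Z(s)\|_{L^2}^2\,ds,\qquad E\|\nabla_hM[Z](t)\|_{L^2}^2\le Cj(|h|),\tag{2.10}$$

*and the same bounds hold for $M_0$ with predictable $Z$. If $h\in\operatorname{supp}K$, then*

$$\int V_h[Z](t,x)\,dx\le C\theta\int_0^t\|Z(s)\|_{L^2}^2\,ds,\qquad V_h[Z](z)\le C\theta\int_0^T\|\hat Z(s)\|_{L^1}^2\,ds,\tag{2.11}$$

*and for deterministic $\varphi$ with $|\varphi|\le1$,*

$$\Big\|\int\varphi(x)\big((\nabla_hM[Z])^2-V_h[Z]\big)(t,x)\,dx\Big\|_2\le C\varepsilon\theta^{1/2}=o(\theta).\tag{2.12}$$

*Proof.* For $\nu=(\nabla_hS)(z-\cdot)$,

$$\alpha(s,k)=(2\pi)^{-d}\int e^{i(k+\zeta)\cdot x}\,\widehat{\nabla_hS}(t-s,k+\zeta)\,\hat Z(s,\zeta)\,d\zeta.\tag{2.13}$$

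The same formula holds with $S$ in place of $\nabla_hS$. Insert it into (2.8) and use Plancherel's identity in $x$. Then (1.8) and (4.2) give (2.10), while (1.8) and (1.6) give the first bound in (2.11). The second follows from $|\alpha(s,k)|\le C\varepsilon\|\hat Z(s)\|_{L^1}$.

For (2.12), let $\psi_x$ be the integrand (2.7) of $\nabla_hM[Z](t,x)$, and let $N_r(x)$ be its Itô integral up to time $r$. By Itô's formula, the variable in (2.12) is the Itô integral of

$$2\int\varphi(x)N_r(x)\psi_x(r,\cdot)\,dx,\qquad-\varepsilon\le r\le T+\varepsilon.$$

By (1.8) and the boundedness of $Z$, this function has $L^2(\mathbb R^d)$-norm at most $C\varepsilon\|N_r\|_{L^2}$. It is supported in a fixed ball and $f$ is locally finite, so its $H$-norm obeys the same bound. Finally $E\|N_r\|_{L^2}^2\le C\theta$ by (2.11). □

*Proof of Proposition 2.5.* Consider finite sums $Z'$ of fields $Y\varphi$, where $Y$ is bounded and $\mathcal F_s$-measurable, and $\varphi$ is smooth with compact support in $\mathcal D\cap\{t>s\}$. They are dense among the predictable elements of $L^2(\Omega\times\mathcal D)$, and each is delayed for small $\varepsilon$.

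Since $\mathfrak F\rho(\varepsilon\,\cdot)\to1$ boundedly, $|M[Z']-M_0[Z']|_{2,t}\to0$. The convergence is uniform in $t$ by (2.10). Approximating $1_\Gamma\sigma(u)$ by such fields, we obtain, uniformly in $t$,

$$\big|M[1_\Gamma Z_\varepsilon]-M_0[1_\Gamma\sigma(u)]\big|_{2,t}^2\le o(1)+C\int_0^t|\sigma(u_\varepsilon)-\sigma(u)|_{2,s}^2\,ds.$$

Translations are continuous in $L^2$, so $\mathcal N_{\kappa_\varepsilon}[u]\to\mathcal N_\kappa[u]$ in $L^2(\Omega\times\Gamma)$. All coefficients are bounded and Lipschitz, and

$$|u_\varepsilon-u|^2\wedge1\le2|u_\varepsilon-e_\varepsilon-u|^2+2|e_\varepsilon|.$$

Thus $y(t)=|u_\varepsilon-e_\varepsilon-u|_{2,t}^2$ is bounded and satisfies $y(t)\le o(1)+C\int_0^ty(s)\,ds$. Gronwall's lemma concludes the proof. □

We next expand the product $\sigma(u)\xi$ on time intervals of length $\varepsilon$. Write (2.3) or (2.4) as $\Box u=\sigma(u)\xi+G$, with $u=u_\varepsilon$, and put

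$$W=\sigma'(u)\,K*\sigma(u).$$

Let $t_i=i\varepsilon$. For fixed $i$ and $n=1,2,3$, define on $\{t<t_{i+1}\}$

$$I_ng=S*\big(g\,1_{\{t\ge t_{i-2n}\}}\big),\qquad\bar u_n=u-I_n\big(\sigma(u)\xi+G\big).$$

Thus $\bar u_n$ is the solution with its forcing switched off at time $t_{i-2n}$. It is $\mathcal F_{t_{i-2n+1}}$-measurable, and this $\sigma$-field is independent of $\xi$ on $\{t\ge t_{i-2n+2}\}$. In particular

$$Z:=\sigma(\bar u_1)\quad\text{on }\{t_i\le t<t_{i+1}\},\ i\ge0,$$

is a delayed field.

The operators $I_n$ integrate against measures of mass at most $C\varepsilon^2$. By (1.6), with $A=1$ in the case of (2.3),

$$u-\bar u_n=O(\eta+\varepsilon^2A),\qquad(\sigma(u)-Z)\,\xi=O(\Lambda+\eta A).\tag{2.14}$$

**Lemma 2.7.** *Let $u$ solve (2.3), or (2.4) with $A\le C\Lambda$. Then*

$$\sigma(u)\xi-W=Z\xi+Y+Y'+O(\theta^2)+O(\Lambda)1_{\{t<8\varepsilon\}},\tag{2.15}$$

*where $Y'=O(\Lambda\eta)$ and, for $\nu$ carried by $[0,T]\times\mathbb R^d$,*

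$$\Big\|\int Y\,d\nu\Big\|_p\le C_p\,\eta\,[\nu],\qquad\Big\|\int Y'\,d\nu\Big\|_2\le C\theta^{3/2}\sup_s|\nu_s|(\mathbb R^d).\tag{2.16}$$

*Consequently*

$$\sup_z\big\|S*\big(\sigma(u)\xi-W-Z\xi\big)(z)\big\|_2\le C\theta.\tag{2.17}$$

*Proof.* For $t<8\varepsilon$, take $Y=Y'=0$ and use (2.14). Fix $i\ge8$.

We have $G=O(\Lambda)$ and $u-\bar u_n=O(\eta)$. Let $\bar G$ be $G$ with $u$ replaced by $\bar u_3$, so that $G-\bar G=O(\Lambda\eta)$. For $n=1,2$, put $\ell_n=I_n(\sigma(\bar u_3)\xi)$. Then $u-\bar u_n=\ell_n+O(\eta^2)$, and Taylor's formula gives

$$\begin{aligned}
\sigma(u)&=\sigma(\bar u_2)+\sigma'(\bar u_3)\ell_2+O(\eta^2),\\
\sigma'(u)&=\sigma'(\bar u_2)+\sigma''(\bar u_3)\ell_2+O(\eta^2),\\
\sigma'(\bar u_1)&=\sigma'(\bar u_2)+\sigma''(\bar u_3)(\ell_2-\ell_1)+O(\eta^2),\\
u-\bar u_1&=I_1(\sigma(\bar u_2)\xi)+I_1\big(\sigma'(\bar u_3)\ell_2\xi+\bar G\big)+O(\eta^3).
\end{aligned}$$

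Substitute these into $W$ and into

$$\sigma(u)=\sigma(\bar u_1)+\sigma'(\bar u_1)(u-\bar u_1)+\tfrac12\sigma''(\bar u_1)(u-\bar u_1)^2+O(\eta^3).$$

Since $\Lambda\eta^2=\theta^2$, we obtain (2.15) on $\{t_i\le t<t_{i+1}\}$, with

$$\begin{aligned}
Y={}&\sigma'(\bar u_2)\big[\xi\,I_1(\sigma(\bar u_2)\xi)-K*\sigma(\bar u_2)\big],\\
Y'={}&\xi\Big[\sigma''(\bar u_3)\big(\ell_2-\tfrac12\ell_1\big)\ell_1+\sigma'(\bar u_3)\,I_1\big(\sigma'(\bar u_3)\ell_2\xi+\bar G\big)\Big]\\
&-\sigma''(\bar u_3)\,\ell_2\;K*\sigma(\bar u_3)-\sigma'(\bar u_3)\;K*\big(\sigma'(\bar u_3)\ell_2\big).
\end{aligned}$$

Both fields are $\mathcal F_{t_{i+2}}$-measurable there. Let $\nu^i$ be the restriction of $\nu$ to this time interval.

The field $Y'$ is an odd polynomial in $\xi|_{\{t\ge t_{i-4}\}}$ with $\mathcal F_{t_{i-5}}$-measurable coefficients. Hence $E(Y'\mid\mathcal F_{t_{i-5}})=0$, and the variables $\int Y'd\nu^i$ are orthogonal when their indices differ by at least $7$. There are at most $C/\varepsilon$ of them, each of norm at most $C\varepsilon\Lambda\eta\sup_s|\nu_s|(\mathbb R^d)$. Since $\varepsilon^{1/2}\Lambda\eta=\theta^{3/2}$, the second bound in (2.16) follows.

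Because $C_\varepsilon(h)=0$ for $h_0\ge2\varepsilon$, we can write

$$Y(z)=\int_{h_0\le3\varepsilon}g_h(z)\big(\xi(z)\xi(z-h)-C_\varepsilon(h)\big)\,S(dh),$$

with $g_h$ bounded and $\mathcal F_{t_{i-3}}$-measurable. The covariance of the centered products at $z$ and $z'$ is at most

$$C_\varepsilon(0)\big(C_\varepsilon(z-z')+C_\varepsilon(z-z'+h)\big).$$

By Schwarz's inequality for the positive definite kernel $C_\varepsilon$, and by (2.8), its integral against $|\nu^i|\otimes|\nu^i|$ is at most $2C_\varepsilon(0)[\nu^i]^2$. So, conditionally on $\mathcal F_{t_{i-3}}$, the variable $\int Y\,d\nu^i$ belongs to the second Wiener chaos and has standard deviation at most

$$C\varepsilon^2C_\varepsilon(0)^{1/2}[\nu^i]\le C\eta\,[\nu^i].$$

Hypercontractivity gives the same bound in $L^p$. Burkholder's inequality along each residue class of $i$ modulo $5$ yields the first bound in (2.16).

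Finally, (2.17) follows because $\eta+\theta^{3/2}+\theta^2+\Lambda\varepsilon\le C\theta$. □

*Proof of Theorem 2.3.* By (2.14) and (2.17), the solution of (2.3) satisfies (2.6) with $b_\varepsilon=b$, with the zero measure, and with $\sup_z\|e_\varepsilon(z)\|_2\le C\theta$. Apply Proposition 2.5. □

*Proof of Proposition 2.4.* Part (i) follows from (1.6), (2.9) and (2.14). Assume from now on that $A\le C\Lambda$. We work on $\Gamma$, replace $Z$ by $1_\Gamma Z$, and write $b_\varepsilon$ for $b_\varepsilon(\cdot,u)$.

*Step 1. Reduction to a quadratic term.* Let $D=W-c_\varepsilon(\sigma\sigma')(u)$. Then $|D|\le C\Lambda$, and

$$D=\sigma'(u)\int\nabla_h\sigma(u)\,K(dh)\qquad\text{for }t\ge2\varepsilon.\tag{2.18}$$

By (2.14), $\Box u-Z\xi=O(\Lambda)$. Hence (1.8) gives

$$|\nabla_hu-\nabla_hM[Z]|_{2,t}\le C\theta,\qquad h\in\operatorname{supp}K,\quad t\ge2\varepsilon.\tag{2.19}$$

With (2.11), this shows that $|D|_{2,t}\le C\Lambda\theta^{1/2}$ for $t\ge2\varepsilon$. By (2.17), $u$ equals $X^0+M[Z]+S*(b_\varepsilon+D)$ up to an error of $L^2(\Omega)$-norm at most $C\theta$. Therefore

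$$|u|_{2,t}\le C(1+A+\Lambda\theta^{1/2}).\tag{2.20}$$

The part of (2.18) that is linear in the increment is an exact difference. Let $\Psi(y)=\int_0^y\sigma'(s)^2ds$ and

$$\mathcal R(y,p)=\sigma'(y)\big(\sigma(y+p)-\sigma(y)\big)-\big(\Psi(y+p)-\Psi(y)\big)=\int_0^p\big(\sigma'(y)-\sigma'(y+s)\big)\sigma'(y+s)\,ds.$$

Then

$$|\partial_p\mathcal R(y,p)|\le C|p|,\qquad\big|\mathcal R(y,p)+\tfrac12(\sigma'\sigma'')(y)\,p^2\big|\le C|p|^3.\tag{2.21}$$

Since $u=O(1)$ for $t<2\varepsilon$, we have

$$D=\int\nabla_h\Psi(u)\,K(dh)+q+O(\Lambda)1_{\{t<2\varepsilon\}},\qquad q=1_{\{t\ge2\varepsilon\}}\int\mathcal R(u,\nabla_hu)\,K(dh),\tag{2.22}$$

where $\Psi(u)$ is extended by zero to negative times.

Convolve the first term with $S$ and move $\nabla_h$ onto $S$. By (1.8) and (2.20), the result has $|\cdot|_{2,t}$-norm at most

$$C\Lambda\varepsilon\,(1+A+\Lambda\theta^{1/2})=C\theta(1+A)+Ca\theta^{1/2}.$$

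Hence

$$u=X^0+M[Z]+S*(b_\varepsilon+q)+e,\qquad\sup_t|e|_{2,t}=o(1+a+A).\tag{2.23}$$

*Step 2. Splitting the increments.* For bounded Lipschitz $g$ and $|h|\le\delta\le1$,

$$E\int\big|\nabla_h\big(1_{\Gamma_t}g(u)\big)\big|^2dz\le C\varpi_{\varepsilon,\delta}(t).\tag{2.24}$$

Let $Z^\delta$ be the convolution of $Z$, in space only, with a smooth probability density supported in $\{|x|\le\delta\}$. It is delayed and bounded, vanishes off $\mathcal D$, and satisfies $\|\hat Z^\delta(s)\|_{L^1}\le C_\delta$. By (2.14) and (2.24),

$$\int_0^tE\|Z(s)-Z^\delta(s)\|_{L^2}^2\,ds\le C\big(\eta^2+\varpi_{\varepsilon,\delta}(t)\big).$$

For $h\in\operatorname{supp}K$, put $p_h=\nabla_hM[Z^\delta]$ and $r_h=(\nabla_hu-p_h)1_{\{t\ge2\varepsilon\}}$. Burkholder's inequality, (2.11) and (2.19) give

$$\sup_z\|p_h(z)\|_4\le C_\delta\theta^{1/2},\qquad|p_h|_{2,t}^2\le C\theta,\qquad|r_h|_{2,t}^2\le C\theta\big(\theta+\varpi_{\varepsilon,\delta}(t)\big).\tag{2.25}$$

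The last two constants do not depend on $\delta$.

*Step 3. Proof of (ii).* By (2.21), we can split $q=q'+q''$ with $|q'|\le C\int p_h^2\,K(dh)$ and $|q''|\le C\int r_h^2\,K(dh)$. Since $c_\varepsilon\theta\le Ca$ is bounded,

$$|q'|_{2,t}\le C_\delta,\qquad|S*q''|_{1,t}\le C\big(\theta+\varpi_{\varepsilon,\delta}(t)\big).$$

In (2.23), the increments of $X^0+M[Z]+S*(b_\varepsilon+q')$ are controlled by (1.8) and (2.10). For $S*q''$ we use $y^2\wedge1\le|y|$. For every $\delta'\le1$, this gives

$$\varpi_{\varepsilon,\delta'}(t)\le C_\delta\big(\delta'+j(\delta')\big)+o(1)+C\int_0^t\varpi_{\varepsilon,\delta}(s)\,ds.$$

Let $\varepsilon\to0$, then $\delta'\to0$, then $\delta\to0$. By Fatou's lemma, the bounded function $\varpi(t)=\lim_\delta\limsup_\varepsilon\varpi_{\varepsilon,\delta}(t)$ satisfies $\varpi(t)\le C\int_0^t\varpi(s)\,ds$. Hence it vanishes.

*Step 4. Proof of (iii).* Let $\Pi_n$ be the projection of $L^2(\Gamma)$ onto the polynomials of degree at most $n$. For bounded Lipschitz $g$, the function $\rho_\delta*(1_\Gamma g(u))$ stays in a deterministic compact subset of $L^2(\Gamma)$. So (2.5) and (2.24) imply

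$$\lim_{n\to\infty}\limsup_{\varepsilon\to0}E\|(1-\Pi_n)g(u)\|_{L^2(\Gamma)}^2=0.\tag{2.26}$$

The same holds with $Z$ in place of $g(u)$.

Fix $\delta$ and set

$$\Theta=(\sigma'\sigma'')(u),\qquad\Phi=\frac1{2a}\int p_h^2\,K(dh)-Q_{\kappa_\varepsilon/a}\big[(Z^\delta)^2\big].$$

By (2.25), $\Phi$ is bounded in $L^2(\Omega\times\Gamma)$. We claim that, for bounded deterministic $\varphi$,

$$E\Big|\int_\Gamma\varphi\,\Phi\,dz\Big|\longrightarrow0.\tag{2.27}$$

By (2.12), we may replace $p_h^2$ by $V_h[Z^\delta]$. It then suffices to show that $E\,\mathcal E_\varepsilon(Z^\delta)\to0$, with $\mathcal E_\varepsilon$ as in Lemma 4.3. By (2.26) and the Lipschitz bound of that lemma, we may replace $Z^\delta$ by $(\Pi_nZ)^\delta$ with $n$ fixed. This field stays in a deterministic compact set, on which $\mathcal E_\varepsilon\to0$ uniformly. This proves (2.27).

The field $\Pi_n\Theta$ is a combination of finitely many fixed polynomials with bounded random coefficients. Hence (2.26) and (2.27) give $E|\int_\Gamma\varphi\,\Theta\Phi\,dz|\to0$.

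By (1.8), the operator $g\mapsto S*(1_\Gamma g)$ is compact from $L^2(\Gamma)$ to $\mathcal C([0,T];L^2(\mathbb R^d))$. It is therefore the norm limit of its compositions with $\Pi_n$, and we obtain

$$\sup_t|S*(\Theta\Phi)|_{1,t}\longrightarrow0.\tag{2.28}$$

Finally,

$$q+\mathcal N_{\kappa_\varepsilon}[u]+a\Theta\Phi=\Big(q+\frac\Theta2\int p_h^2\,K(dh)\Big)+\Theta\,Q_{\kappa_\varepsilon}\big[\sigma^2(u)-(Z^\delta)^2\big].$$

For $t\ge2\varepsilon$, (2.21) bounds the first bracket by $C\int(|p_h|^3+|p_h||r_h|+r_h^2)\,K(dh)$. Its $L^1$-norm over $\{t<2\varepsilon\}$ is at most $Ca\varepsilon$. By Step 2, the right-hand side thus has $L^1(\Omega\times\Gamma)$-norm at most

$$a\big(C_\delta\theta^{1/2}+C\varpi_{\varepsilon,\delta}(T)^{1/2}\big).$$

Use (1.7) and (2.28), and let $\varepsilon\to0$ and then $\delta\to0$. We get

$$\sup_t\big|S*(q+\mathcal N_{\kappa_\varepsilon}[u])\big|_{1,t}=o(a).$$

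Together with (2.23), this is (2.6). □

**Remark 2.8.** Let $a\to\infty$, take $g_\varepsilon=c_\varepsilon\sigma\sigma'$, and suppose that $\sigma$ has no zero. Dividing (2.6) by $a$, as in the proof of Theorem 2.1, shows that any subsequential limit in law $v$ of $u_\varepsilon$ in $L^1_{\rm loc}$ satisfies $(\sigma'\sigma'')(v)=0$ almost everywhere. For $\sigma=2+\sin$, for instance, such a limit takes only values in $\frac\pi2\mathbb Z$.

## 3. Approximation in Hölder norm

In the plane, the convergences of Theorems 2.1(b) and 2.2 hold in the topology used by Millet and Sanz-Solé (2000). Let $\|\cdot\|_{\gamma,R}$ be the $\gamma$-Hölder norm on $[0,T]\times\{|x|\le R\}$.

**Theorem 3.1.** *Let $d=2$. Under the assumptions of Theorem 2.2, and along the same sequence,*

$$E\,\|u_\varepsilon-u^\kappa\|_{\gamma,R}^p\longrightarrow0\qquad\text{for all }\gamma<\tfrac14,\ p<\infty,\ R<\infty.$$

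*Proof.* Here $\Lambda\le C\varepsilon^{-1/2}$ and $\Lambda\eta\le C\varepsilon^{1/4}$. Write $u=u_\varepsilon$. For $p\ge2$ and $\delta\le1$, let

$$N(t,\delta)=\sup\big\{\|u(z)-u(z')\|_p:\ z,z'\in[0,t]\times\mathbb R^2,\ |z-z'|\le\delta\big\},$$

which is finite for each $\varepsilon$. It suffices to prove

$$u=O(1),\qquad N(T,\delta)\le C_p\delta^{1/4}.\tag{3.1}$$

Indeed, Kolmogorov's criterion then bounds all moments of $\|u\|_{\gamma',R}$ for $\gamma<\gamma'<1/4$. Interpolation with the $L^1$ convergence of Theorem 2.2 gives the result.

Call a field *regular* if it satisfies the bounds (3.1) for every $p$. By Lemma 4.4, $S*g$ is regular whenever $\int_0^T\sup_y\|g(s,y)\|_p\,ds\le C_p$ for every $p$. By the same lemma, (2.9) and (2.16), $S*(Z\xi+Y)$ is regular. Lemma 2.7 thus shows that $u-S*(1_{\{t\ge2\varepsilon\}}D)$ is regular.

By (2.18), $\|D(s,y)\|_p\le C\Lambda N(s,3\varepsilon)$ for $s\ge2\varepsilon$. Lemma 4.4 then gives

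$$N(t,3\varepsilon)\le C\varepsilon^{1/4}+C\varepsilon^{1/2}\Lambda\int_0^tN(s,3\varepsilon)\,ds.$$

Hence $N(T,3\varepsilon)\le C_p\varepsilon^{1/4}$ for every $p$, and $q=O(\Lambda\varepsilon^{1/2})=O(1)$.

It now follows from (2.22) that $u-J*\Psi(u)$ is regular, where $J=\int\nabla_hS\,K(dh)$. This kernel vanishes for negative times, and $\sup_{t\le T}\|J(t)\|_{L^1}\le C\Lambda\varepsilon^{1/2}\le C$. Since $\Psi$ is Lipschitz, Gronwall's lemma gives $u=O(1)$.

In an increment of $J*\Psi(u)$, put the difference on $\Psi(u)$. The times at which exactly one of the two arguments has a negative time coordinate form an interval of length at most $\delta$. Therefore

$$N(t,\delta)\le C\delta^{1/4}+C\delta+C\int_0^tN(s,\delta)\,ds,$$

and (3.1) follows. □

## 4. Appendix

This section proves the deterministic estimates used above.

**Lemma 4.1.** *For $\zeta\in\mathbb R^d$, $\lambda,\delta>0$ and $L\ge1$,*

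$$\mu(|k+\zeta|\le\lambda)\le Cm(\lambda),\qquad m(L\lambda)\le CL^dm(\lambda),\tag{4.1}$$

$$\int(\delta^{-2}+|k+\zeta|^2)^{-1}\mu(dk)\le j(\delta).\tag{4.2}$$

*In particular, $\int|\varphi(\varepsilon k)|\,\mu(dk)\le C_\varphi\,m(1/\varepsilon)$ for every rapidly decreasing $\varphi$.*

*Proof.* Since $f\ge0$, we have $|\int\varphi(k+\zeta)\mu(dk)|\le\int\varphi\,d\mu$ for every Schwartz function with $\hat\varphi\ge0$.

Take $\varphi=(\psi*\psi)(\cdot/\lambda)$, with $\psi\ge0$ smooth, even, nonzero and supported in $\{|k|\le1/2\}$. A covering argument gives (4.1). For (4.2), take $\varphi(k)=e^{-s|k|^2}$ and integrate against $e^{-s/\delta^2}ds$. The last assertion follows from (4.1) by summing over dyadic shells. □

**Lemma 4.2.** *With $m=m(1/\varepsilon)$,*

$$C_\varepsilon(0)\le Cm/\varepsilon,\qquad c_\varepsilon\le C\varepsilon m,\qquad c\,\varepsilon^3m\big(m-C\mu(\{0\})\big)\le|\kappa_\varepsilon|\le C\varepsilon^3m^2.$$

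*Proof.* We have

$$C_\varepsilon(t,x)=\frac1{2\pi}\iint|\mathfrak F\rho(\varepsilon\tau,\varepsilon k)|^2\cos(\tau t+k\cdot x)\,d\tau\,\mu(dk).$$

Lemma 4.1 gives $cm/\varepsilon\le C_\varepsilon(0)\le Cm/\varepsilon$ and bounds the gradient of $C_\varepsilon$ by $Cm/\varepsilon^2$. The upper bounds follow.

These estimates also show that $C_\varepsilon(h)\ge cm/\varepsilon$ for $|h|\le c_0\varepsilon$, if $c_0$ is small. In (2.1), restrict the integration to $|h|\le c_0\varepsilon$ and $0<|k|\le c_0/\varepsilon$. There $|\mathfrak F\rho|\ge1/2$, and we may use $1-\cos y\ge y^2/4$. For every unit vector $\omega$,

$$\int_{|h|\le c_0\varepsilon}(h_0+\omega\cdot h')^2\,S(dh)=c\,\varepsilon^4.$$

Since $m(c_0/\varepsilon)\ge cm$ by (4.1), the lower bound follows. □

**Lemma 4.3.** *For deterministic $Z\in L^2(\mathcal D)$, set*

$$\mathcal E_\varepsilon(Z)=\Big\|\frac1{2a}\int V_h[Z]\,K_\varepsilon(dh)-Q_{\kappa_\varepsilon/a}[Z^2]\Big\|_{L^1(\Gamma)}.$$

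*The maps $\mathcal E_\varepsilon$ are Lipschitz on bounded sets, uniformly in $\varepsilon$. They tend to zero uniformly on compact subsets of $L^2(\mathcal D)$.*

*Proof.* Both terms are pointwise nonnegative quadratic forms in $Z$. Their integrals over $\Gamma$ are at most $C\|Z\|_{L^2}^2$, by (2.11) and $|\kappa_\varepsilon|\le Ca$. Schwarz's inequality gives the Lipschitz bound. It remains to prove $\mathcal E_\varepsilon(Z)\to0$ for $Z$ smooth and compactly supported in the interior of $\mathcal D$.

Let $h\in\operatorname{supp}K_\varepsilon$. For $s\le t-2\varepsilon$,

$$\widehat{\nabla_hS}(t-s,k)=\sum_\pm\pm e^{\pm i(t-s)|k|}n_\pm(k),\qquad n_\pm(k)=\frac{e^{-i(k\cdot h'\pm|k|h_0)}-1}{2i|k|}.$$

We have $|n_\pm|\le C\varepsilon$, and the gradient of $n_\pm$ is bounded by $C\varepsilon/|k|$.

Let $|k|\ge1$ and $\omega=k/|k|$. In (2.13), replace $n_\pm(k+\zeta)$ by $n_\pm(k)$, and replace $|k+\zeta|$ in the phase by $|k|+\omega\cdot\zeta$. The multiplier changes by at most $C\varepsilon(1+|\zeta|^2)/|k|$. For $|\zeta|\le|k|/2$ this is Taylor's formula, and otherwise it follows from $|n_\pm|\le C\varepsilon$. Hence

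$$\alpha(s,k)=e^{ik\cdot x}\sum_\pm\pm e^{\pm i(t-s)|k|}n_\pm(k)Z_\pm(s)+O(\varepsilon/|k|),\qquad Z_\pm(s)=Z(s,x\pm(t-s)\omega).$$

For $r\le t-3\varepsilon$, the inner integral in (2.8) is therefore

$$e^{ik\cdot x}\sum_\pm\pm e^{\pm i(t-r)|k|}\,\mathfrak F\rho(\pm\varepsilon|k|,\varepsilon k)\,n_\pm(k)Z_\pm(r)+O\big(\varepsilon\,w(\varepsilon k)^{1/2}(\varepsilon+|k|^{-1})\big).$$

Take the squared modulus and integrate in $r$. The cross term contains $\int e^{2i(t-r)|k|}Z_+Z_-\,dr$, which is $O(1/|k|)$ by integration by parts. The range $t-3\varepsilon\le r\le t+\varepsilon$ contributes $O(\varepsilon^3w(\varepsilon k))$. Frequencies $|k|<1$ contribute $O(\varepsilon^2)$ in total.

The two diagonal terms are exchanged by $k\mapsto-k$, and

$$2|n_+(k)|^2=\frac{1-\cos(|k|h_0+k\cdot h')}{|k|^2}.$$

Thus, uniformly in $z\in\Gamma$ and $h$, $V_h[Z](z)$ differs from

$$\int_{k\ne0}|\mathfrak F\rho(\varepsilon|k|,\varepsilon k)|^2\,\frac{1-\cos(|k|h_0+k\cdot h')}{|k|^2}\int_0^tZ_+(r)^2\,dr\,\mu(dk)$$

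by at most

$$C\varepsilon^2+C\varepsilon^2\int_{|k|\ge1}w(\varepsilon k)(\varepsilon+|k|^{-1})\,\mu(dk)\le C\varepsilon^2(1+m(L))+C(\varepsilon+L^{-1})\theta,$$

for every $L\ge1$. Since $\theta\ge\varepsilon$, this error is $o(\theta)$. Integrate against $K_\varepsilon/(2a)$, whose mass is at most $C/\theta$, and compare with (2.1). □

**Lemma 4.4.** *Let $d=2$ and $m(\lambda)=O(\lambda^{3/2})$. For $t$ and $h$ in bounded sets,*

$$\|\nabla_hS(t)\|_{L^1}+\big\||\nabla_hS(t)|\big\|_H^2\le C|h|^{1/2}.$$

*Proof.* Write $h$ as the difference of $h+(2|h|,0)$ and $(2|h|,0)$. This reduces the claim to the case $h_0\ge|h'|$. Put $\tau=2|h|$ and $S_\tau=S\,1_{\{t-|x|\le\tau\}}$.

Inside the light cone, $S=(2\pi)^{-1}(t^2-|x|^2)^{-1/2}$. If $z-h$ lies inside the cone, then $S(z-h)\ge S(z)$. Otherwise $t-|x|\le\tau$. Therefore

$$|\nabla_hS|\le\nabla_hS+2S_\tau.\tag{4.3}$$

Since $\int\nabla_hS(t)\,dx\le0$ and $\int S_\tau(t)\,dx\le C\tau^{1/2}$, the $L^1$ bound follows.

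For $t>0$, polar coordinates give

$$\hat S_\tau(t,k)=|k|^{-1/2}\int_{(t-\tau)^+}^t(r|k|)^{1/2}J_0(r|k|)\Big(\frac r{t^2-r^2}\Big)^{1/2}dr,$$

where $J_0$ is the Bessel function. The function $y^{1/2}J_0(y)$ is bounded and has a bounded primitive. The last factor increases with $r$ and is at most $(t-r)^{-1/2}$. Estimate directly where $t-r\le1/|k|$, and use the second mean value theorem elsewhere. We obtain

$$|\hat S_\tau(t,k)|^2\le C|k|^{-1}\big(\tau\wedge|k|^{-1}\big).$$

By (1.8), $|\widehat{\nabla_hS}|^2$ obeys the same bound. Both squares are also at most $C\tau$. Summing over dyadic shells with $m(\lambda)\le C\lambda^{3/2}$ gives

$$\|S_\tau(t)\|_H^2+\|\nabla_hS(t)\|_H^2\le C\tau^{1/2}.$$

Because $f\ge0$, the $H$-norm is monotone on nonnegative functions, and (4.3) concludes the proof. □
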